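\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newtheorem{lem}{Lemma}[section]
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\delta}
\newcommand{\VE}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title{Pinned simplices and equidistribution on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huckaba, Lyall and Magyar on pinned copies of a non-degenerate $k$-dimensional simplex in subsets of $\R^d$ of positive upper density, where $d\geq k+2$. We choose a pin about which the set is nearly equidistributed on all the relevant spheres, and then count simplices on those spheres. For $k\geq2$ the same proof covers $d=k+1$.
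\end{abstract}
\maketitle

\setlength{\parskip}{1pt}

\section{Introduction}

Write $B_N=[-N/2,N/2]^d$, and let $|A|$ be the Lebesgue measure of a measurable set $A\subseteq\R^d$. The \emph{upper density} and \emph{upper Banach density} of $A$ are
\[
\overline{\D}(A)=\limsup_{N\to\infty}\frac{|A\cap B_N|}{|B_N|}
\qquad\text{and}\qquad
\D^*(A)=\limsup_{N\to\infty}\,\sup_{t\in\R^d}\frac{|A\cap(t+B_N)|}{|B_N|},
\]
so that $\overline{\D}(A)\leq\D^*(A)$. A \emph{non-degenerate $k$-dimensional simplex} is a set $\Delta=\{0,v_1,\dots,v_k\}\subseteq\R^k\subseteq\R^d$ with $v_1,\dots,v_k$ linearly independent. The Haar probability measure on $SO(d)$ is written $\mu$.

\subsection{Existing results}

Every sufficiently large distance occurs in a planar set of positive upper density \cite{FKW}. Bourgain \cite{B} strengthened this in two directions. He replaced pairs of points by non-degenerate $k$-dimensional simplices in $\R^d$, $d\geq k+1$. He also showed that, in the plane, all distances in a range $[\lm_0,\lm_1]$ can be realized from a single point of the set, the \emph{pin}, with $\lm_0$ independent of $\lm_1$. Huckaba, Lyall and Magyar obtained a pinned result for simplices, with an optimal count.

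\begin{thm}[Theorem 1.4 in \cite{HLM}]\label{old}
Let $\Delta$ be a non-degenerate $k$-dimensional simplex, let $\VE>0$, and let $A\subseteq\R^d$ be measurable and non-empty, where $d\geq k+2$.

There is a $\lm_0=\lm_0(A,\Delta,\VE)$ such that, for each $\lm_1\geq\lm_0$, some $x\in A$ satisfies
\[
\mu\bigl(\{U\in SO(d)\,:\,x+\lm\cdot U(\Delta)\subseteq A\}\bigr)>\overline{\D}(A)^k-\VE
\quad\text{for every }\lm\in[\lm_0,\lm_1].
\]
\end{thm}

(If $A$ is not Borel, read $\mu$ as inner measure. We will produce compact sets of rotations.)

The proof in \cite{HLM} rests on a dichotomy: either a good pin exists, or $\widehat{1_A}$ has substantial mass on an annulus. This is applied to many separated ranges of scales. To establish the dichotomy, one estimates two families of maximal operators built from the spheres of dimensions $d-1,\dots,d-k$ on which the successive vertices lie. The smallest of these spheres is responsible for the condition $d\geq k+2$.

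Lyall and Magyar \cite{LM} later found direct proofs of Bourgain's unpinned theorem. Two of their ideas are used below. One is that $A$ is uniformly distributed in any large cube where it nearly attains its upper Banach density. The other is that Cauchy--Schwarz reduces a count of simplices to a count of pairs.

\subsection{New results}

Our purpose is to give a simpler proof of Theorem \ref{old}. With no extra work it yields the following statement, which contains Theorem \ref{old} because $k+2\geq3$ and $\D^*\geq\overline{\D}$.

\begin{thm}[Pinned Simplices]\label{main}
Let $\Delta$ be a non-degenerate $k$-dimensional simplex, let $\VE>0$, and let $A\subseteq\R^d$ be measurable and non-empty, where $d\geq\max\{k+1,3\}$.

There is a $\lm_0=\lm_0(A,\Delta,\VE)$ such that, for each $\lm_1\geq\lm_0$, some $x\in A$ satisfies
\begin{equation}\label{goal}
\mu\bigl(\{U\in SO(d)\,:\,x+\lm\cdot U(\Delta)\subseteq A\}\bigr)>\D^*(A)^k-\VE
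\quad\text{for every }\lm\in[\lm_0,\lm_1].
\end{equation}
\end{thm}

The simplification comes from counting simplices \emph{before} taking a supremum over $\lm$ or an average over $x$. For fixed $x$ and $\lm$, the count in \eqref{goal} is controlled by finitely many Fourier coefficients of the traces of $A$ on full spheres centered at $x$. Finding the pin is then a linear problem in which the simplex plays no part. We need no dichotomy, no pigeonholing over scales, and no Fourier or maximal estimates for spheres of lower dimension. The only theorems quoted, beyond basic measure theory, are those of Plancherel, Stone--Weierstrass and Hardy--Littlewood. We do not recover the explicit dichotomy of \cite{HLM}.

The passage from $\overline{\D}$ to $\D^*$ was already noted in \cite{HLM}. The case $d=k+1$ was predicted there, and was expected to need the geometric methods behind the circular maximal theorem. Theorem \ref{main} settles it for $k\geq2$, and we know of no earlier proof. Neither theorem covers $k=1$, $d=2$.

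\subsection{Outline of paper}

Section \ref{reduce} derives Theorem \ref{main} from two independent propositions. The first counts simplices and is proved in Section \ref{proofcount}. The second supplies the pin. It is deduced in Section \ref{proofpin} from an estimate for spherical averages, which is proved in Section \ref{proofmax}.

\subsection{Further Notation}

From now on $d\geq3$. We put $e_\zeta(y)=e^{-2\pi i\zeta\cdot y}$ and $\widehat g(\xi)=\int g\,e_\xi$, and similarly for measures. We let $\chi_L=L^{-d}1_{B_L}$, so that $g*\chi_L(x)$ is the mean of $g$ on $x+B_L$.

The uniform probability measure on the unit sphere $S^{d-1}$ is $\sigma$. For any unit vector $a$, the distribution of $a\cdot\om$ under $d\sigma(\om)$ has density
\[
w(s)=c_d(1-s^2)^{(d-3)/2},\qquad -1<s<1.
\]
Constants implied by $\ll$ depend only on $d$ and on the frequency $\zeta$, when one is present.

\section{Reducing Theorem \ref{main} to Two Equidistribution Propositions}\label{reduce}

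\subsection{Equidistribution Propositions}

Let $\D\in[0,1]$, let $Z\subseteq\R^d$ be finite, and let $\tau>0$. Call a Borel set $E\subseteq S^{d-1}$ \emph{$(\D,Z,\tau)$-equidistributed} if
\[
\Bigl|\int(1_E-\D)\,e_\zeta\,d\sigma\Bigr|\leq\tau\quad\text{for every }\zeta\in Z.
\]

\begin{propn}[Counting on the Sphere]\label{count}
Let $u_1,\dots,u_k\in S^{d-1}$ be linearly independent, with $d\geq k+1$, and let $\VE>0$. There are a finite set $Z$ and a $\tau>0$ such that
\[
\bigl|\mu\bigl(\{U\,:\,Uu_1\in E_1,\dots,Uu_k\in E_k\}\bigr)-\D^k\bigr|<\VE
\]
whenever $E_1,\dots,E_k$ are $(\D,Z,\tau)$-equidistributed.
\end{propn}

\begin{propn}[Choosing the Pin]\label{pin}
Let $A\subseteq\R^d$ be closed, with $\D=\D^*(A)>0$. Let $Z$ be finite and $\tau>0$. There is an $R_0>0$ such that, for each $R_1\geq R_0$, one can find $x\in A$ for which all the sets
\[
A_{x,r}=\{\om\in S^{d-1}\,:\,x+r\om\in A\},\qquad R_0\leq r\leq R_1,
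\]
are $(\D,Z,\tau)$-equidistributed.
\end{propn}

Proposition \ref{count} is a form of the weak$^*$ continuity of spherical counting functions, established by Castro-Silva \cite[Lemma 15]{CS} using harmonic analysis on the sphere. We give a direct proof. Proposition \ref{pin} is a weighted, finitary relative of Jones's ergodic theorem for spheres \cite{J}.

\subsection{Proof of Theorem \ref{main}}

If $\D=\D^*(A)$ is zero, any $x\in A$ will do, so let $\D>0$. We may assume that $A$ is closed, since it has a closed subset $A'$ with $|A\setminus A'|\leq1$, and then $\D^*(A')=\D$.

Take $Z$ and $\tau$ from Proposition \ref{count} with $u_j=v_j/|v_j|$. Take $R_0$ from Proposition \ref{pin}, and set $\lm_0=R_0/\min_j|v_j|$. Given $\lm_1\geq\lm_0$, let $x\in A$ be the pin for $R_1=\lm_1\max_j|v_j|$. If $\lm\in[\lm_0,\lm_1]$, the sets $E_j=A_{x,\lm|v_j|}$ are $(\D,Z,\tau)$-equidistributed. Moreover $x+\lm\cdot U(\Delta)\subseteq A$ exactly when $Uu_j\in E_j$ for all $j$. Proposition \ref{count} now gives \eqref{goal}.\qed

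\section{Proof of Proposition \ref{count}}\label{proofcount}

The difference to be estimated telescopes as $\sum_{j=1}^k\D^{k-j}T_j$, where
\[
T_j=\int\bigl(1_{E_j}(Uu_j)-\D\bigr)\prod_{i<j}1_{E_i}(Uu_i)\,d\mu(U).
\]
It is enough to find, for each $j$, a pair $Z,\tau$ which forces $|T_j|<\VE/k$. We can then take the union of the sets $Z$ and the least $\tau$. Fix $j$, and write $u=u_j$ and $h=1_{E_j}-\D$, so that $|h|\leq1$.

The space $\{u_1,\dots,u_{j-1}\}^\perp$ has dimension at least two, and the projection of $u$ onto it has length $\rho>0$. Choose a two-dimensional subspace $P$ of it containing this projection. Let $W_\theta\in SO(d)$ rotate $P$ through the angle $2\pi\theta$ and fix $P^\perp$ pointwise. Then $W_\theta$ fixes $u_1,\dots,u_{j-1}$, while
\begin{equation}\label{angle}
u\cdot W_\theta u=1-\rho^2+\rho^2\cos2\pi\theta.
\end{equation}
Replace $U$ by $UW_\theta$ in $T_j$, average over $\theta$, and apply Cauchy--Schwarz. This gives
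\begin{equation}\label{pairs}
T_j^2\leq\int\Bigl(\int_0^1h(UW_\theta u)\,d\theta\Bigr)^2d\mu(U)
=\int_0^1\!\!\int h(Uu)\,h(UW_\theta u)\,d\mu(U)\,d\theta,
\end{equation}
where we expanded the square and used the invariance of $\mu$ once more.

Since $d\geq3$, any two pairs of unit vectors with the same inner product differ by a rotation. We may therefore write $\int h(Ua)h(Ub)\,d\mu(U)=H(a\cdot b)$ for $a,b\in S^{d-1}$. Since $\rho>0$, the distribution of \eqref{angle} for uniform $\theta\in[0,1]$ has a density $p$ on $(-1,1)$. Put $K=p/w$. Then \eqref{pairs} reads
\begin{equation}\label{kernel}
\begin{split}
T_j^2\leq\int_{-1}^1H(s)\,p(s)\,ds
&=\iint K(\om\cdot\om')\,H(\om\cdot\om')\,d\sigma(\om)\,d\sigma(\om')\\
&=\iint K(\om\cdot\om')\,h(\om)h(\om')\,d\sigma(\om)\,d\sigma(\om').
\end{split}
\end{equation}
To see the last equality, replace $(\om,\om')$ by $(U\om,U\om')$ in the final integral and average over $U$.

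The kernel $K(\om\cdot\om')$ does not depend on $h$, and its norm in $L^1(\sigma\times\sigma)$ is $\int p=1$. By the density of continuous functions and Stone--Weierstrass, it lies within $\VE^2/(2k^2)$, in this norm, of a finite sum $\sum_{\zeta,\zeta'\in Z}c_{\zeta,\zeta'}\,e_\zeta(\om)e_{\zeta'}(\om')$. If $E_j$ is $(\D,Z,\tau)$-equidistributed, then \eqref{kernel} gives
\[
T_j^2\leq\frac{\VE^2}{2k^2}+\tau^2\sum_{\zeta,\zeta'\in Z}|c_{\zeta,\zeta'}|,
\]
which is less than $\VE^2/k^2$ once $\tau$ is small.\qed

\section{Proof of Proposition \ref{pin}}\label{proofpin}

For $\zeta\in\R^d$ define
\[
\cA^\zeta_rg(x)=\int g(x+r\om)\,e_\zeta(\om)\,d\sigma(\om)
\qquad\text{and}\qquad
\cM^\zeta_Rg(x)=\sup_{r\geq R}|\cA^\zeta_rg(x)|.
\]
We use the following estimate, whose proof occupies Section \ref{proofmax}.

\begin{propn}[Averages over Large Spheres]\label{max}
For every Schwartz function $g$ and all $L,R>0$,
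\[
\|\cM^\zeta_Rg\|_2^2\ll\|g*\chi_L\|_2^2+\frac LR\,\|g\|_2^2.
\]
\end{propn}

Let $0<\eta\leq\D/4$ be small, depending only on $d,\D,Z,\tau$. By the definition of $\D^*$, there is an $L$ such that $A$ has density at most $\D+\eta$ in every translate of $B_L$. Set $R_0=L/\eta$.

Given $R_1\geq R_0$, the same definition provides a cube $Q=t+B_N$ with $|A\cap Q|\geq(\D-\eta)|Q|$, where $N>2R_1$ is so large that the boundary layer
\[
\Gamma=t+(B_{N+2R_1}\setminus B_{N-2R_1})
\]
has measure at most $\eta|Q|$. For $x\notin\Gamma$, the cube $x+B_{2R_1}$ either lies in $Q$ or misses $Q$.

Let $g=(1_A-\D)1_Q$. Since $L\leq R_1$, our choices ensure that
\[
g*\chi_L\leq\eta1_Q+1_\Gamma\qquad\text{and}\qquad\int g*\chi_L=\int g\geq-\eta|Q|.
\]
As $|g|\leq1$, it follows that
\begin{equation}\label{uniform}
\|g*\chi_L\|_2^2\leq\int|g*\chi_L|=2\int\max\{g*\chi_L,0\}-\int g*\chi_L\leq5\eta|Q|.
\end{equation}

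The sets $A\cap Q$ and $Q$ are compact. Hence $g$ is the limit, at every point, of uniformly bounded smooth functions $\phi_n$ supported in a fixed ball. Put $G=\liminf_n\sum_{\zeta\in Z}(\cM^\zeta_{R_0}\phi_n)^2$. Dominated convergence shows that $\phi_n\to g$ in $L^2$, and that
\begin{equation}\label{majorant}
|\cA^\zeta_rg(x)|^2\leq G(x)\quad\text{for all }x\in\R^d,\ r\geq R_0,\ \zeta\in Z.
\end{equation}
By Fatou's lemma, Proposition \ref{max} and \eqref{uniform}, we have $\int G\leq C\eta|Q|$ with $C=C(d,Z)$.

The set $(A\cap Q)\setminus\Gamma$ has measure at least $\D|Q|/2$, so it contains a point $x$ with $G(x)\leq2C\eta/\D$. This is at most $\tau^2$ if $\eta$ was chosen small enough. For this $x$ and $r\leq R_1$ we have $x+rS^{d-1}\subseteq Q$, and so $g(x+r\om)=1_{A_{x,r}}(\om)-\D$. Thus \eqref{majorant} is the required equidistribution.\qed

\section{Proof of Proposition \ref{max}}\label{proofmax}

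We fix $\zeta$ and drop it from the notation. Two lemmas are needed, in which $g$ is any Schwartz function.

\begin{lem}\label{tail}
For all $R>0$ we have $\|\cM_Rg\|_2^2\ll R^{-1}\,\|g\|_2\,\bigl\||\xi|^{-1}\widehat g\,\bigr\|_2$.
\end{lem}

\begin{lem}\label{stein}
We have $\bigl\|\sup_{r>0}|\cA_rg|\,\bigr\|_2\ll\|g\|_2$.
\end{lem}

Lemma \ref{stein} is the $L^2$ case of Stein's spherical maximal theorem \cite{S}, which is quoted in \cite{HLM}. We include a proof because it follows quickly from Lemma \ref{tail}. The methods of this section are classical, see \cite{RdF} and \cite[Chapter XI]{Stein}, and the differentiation in $r$ also appears in \cite{HLM}.

The formula $\widehat{\chi_1}(\xi)=\prod_{m=1}^d\sin(\pi\xi_m)/(\pi\xi_m)$ shows that
\begin{equation}\label{box}
|1-\widehat{\chi_1}(\xi)|\ll\min\{|\xi|^2,1\}\leq|\xi|\qquad\text{and}\qquad|\widehat{\chi_1}(\xi)|\ll|\xi|^{-1}.
\end{equation}
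So $f=g-g*\chi_L$ satisfies $\|f\|_2\leq2\|g\|_2$ and $\||\xi|^{-1}\widehat f\|_2\ll L\|g\|_2$. Applying Lemma \ref{tail} to $f$ and Lemma \ref{stein} to $g*\chi_L$ proves Proposition \ref{max}.\qed

\subsection{Proof of Lemma \ref{tail}}

We have $\widehat\sigma(\xi)=\int_{-1}^1e^{-2\pi is|\xi|}w(s)\,ds$. Since $d\geq3$, both $w(s)$ and $s\,w(s)$ have bounded variation, so one integration by parts gives
\[
|\widehat\sigma(\xi)|+|\nabla\widehat\sigma(\xi)|\ll(1+|\xi|)^{-1}.
\]
The operators $\cA_r$ and $\partial_r\cA_r$ have Fourier multipliers $\widehat\sigma(\zeta-r\xi)$ and $-\xi\cdot\nabla\widehat\sigma(\zeta-r\xi)$. Since $r|\xi|\ll1+|\zeta-r\xi|$, Plancherel's theorem yields
\[
\|\cA_rg\|_2\ll r^{-1}\bigl\||\xi|^{-1}\widehat g\,\bigr\|_2
\qquad\text{and}\qquad
\|\partial_r\cA_rg\|_2\ll r^{-1}\|g\|_2.
\]
For each $x$ we have $\cA_rg(x)\to0$ as $r\to\infty$, and therefore
\[
\cM_Rg(x)^2\leq2\int_R^\infty|\cA_rg(x)|\,|\partial_r\cA_rg(x)|\,dr.
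\]
Integrate in $x$, apply Cauchy--Schwarz for each $r$, and use $\int_R^\infty r^{-2}\,dr=R^{-1}$.\qed

\subsection{Proof of Lemma \ref{stein}}

The Hardy--Littlewood theorem \cite[Chapter I]{Stein} states that $g^*=\sup_{L>0}|g|*\chi_L$ satisfies $\|g^*\|_2\ll\|g\|_2$. For $\ell\in\Z$ put $g_\ell=g*(\chi_{2^{\ell-1}}-\chi_{2^\ell})$. When $2^j\leq r<2^{j+1}$ we use the uniformly convergent expansion
\[
g=g*\chi_{2^j}+\sum_{n\geq0}g_{j-n}.
\]
Since $r\om+B_{2^j}\subseteq B_{5\cdot2^j}$ for all $\om\in S^{d-1}$, we have $|\cA_r(g*\chi_{2^j})|\leq5^dg^*$. Hence
\begin{equation}\label{dyadic}
\sup_{r>0}|\cA_rg|\leq5^dg^*+\sum_{n\geq0}\Bigl(\sum_{\ell\in\Z}(\cM_{2^{\ell+n}}\,g_\ell)^2\Bigr)^{1/2}.
\end{equation}
By \eqref{box}, both $|\widehat{g_\ell}(\xi)|$ and $|2^\ell\xi|^{-1}|\widehat{g_\ell}(\xi)|$ are $\ll\min\{|2^\ell\xi|,|2^\ell\xi|^{-1}\}\,|\widehat g(\xi)|$. Lemma \ref{tail} therefore gives
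\[
\sum_{\ell\in\Z}\|\cM_{2^{\ell+n}}\,g_\ell\|_2^2
\ll2^{-n}\int\sum_{\ell\in\Z}\min\{|2^\ell\xi|,|2^\ell\xi|^{-1}\}^2\,|\widehat g(\xi)|^2\,d\xi
\ll2^{-n}\|g\|_2^2.
\]
Taking $L^2$ norms in \eqref{dyadic} and summing over $n$ finishes the proof.\qed

\end{document}
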